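\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\rank}{rank}
\newcommand{\G}{\mathcal G}

\title{The Grushko decomposition of a finite graph\\
of finite rank free groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diao and Feighn showed that the Grushko decomposition of a finite graph of
finite rank free groups can be computed. We give a short proof. Two moves are
applied until neither is available, and a count at one vertex of a Cayley tree
shows that the remaining factors are one-ended. Neither peak reduction nor
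products of trees are used.
\end{abstract}

\section{Introduction}

\begin{theorem}[Grushko \cite{Gr}]
Every finitely generated group can be written as $F_m*G_1*\dots*G_k$, with
$F_m$ free of finite rank $m$ and each $G_i$ freely indecomposable and not free.
\end{theorem}

Such an expression is a \emph{Grushko decomposition}. The group determines $m$
and the conjugacy classes of the $G_i$. Our purpose is a short proof of:

\begin{theorem}[Diao--Feighn {\cite[Theorem 1.2]{DF}}]\label{t:main}
Given a finite graph of finite rank free groups, one can compute the Grushko
decomposition of its fundamental group.
\end{theorem}

The same argument gives the relative decomposition computed in \cite{DF}; see
Section~\ref{s:relative}.

The proof in \cite{DF} has two substantial parts. The first collapses a square
complex in a product of two trees, and shows that a free splitting forces a
simplification at some vertex group. The second shows that a simplification is
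visible in a basis of globally minimal complexity. It rests on Gersten's peak
reduction theorem \cite{Ge} and on a case analysis of the kinds of
simplification.

Touikan \cite{T1} generalized the first part using Guirardel's core. He also
computed the Grushko decomposition of any finitely presented group that has no
$2$--torsion and comes with a solution to its word problem \cite{T2}. This
implies Theorem~\ref{t:main}, but requires an elimination process of
Makanin--Razborov type. For cyclic edge groups there are the theorems of
Shenitzer \cite{Sh} and Swarup \cite{Sw}, and later treatments by Wilton
\cite{W1}, Cashen \cite{Ca} and Suraj Krishna \cite{SK}. Wilton \cite{W2} gives
a local criterion for one-endedness of non-positively curved cube complexes.
Not every graph of free groups is realized by such a complex.

Our proof has three steps. First, we shorten the Stallings graphs at the
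vertices by Whitehead moves, and cut a vertex whenever a certain count is at
most one (Section~\ref{s:algorithm}). Second, we show that once these moves are
exhausted, a partition of the ends of a vertex group divides at least two
cosets of incident edge groups (Lemma~\ref{l:local}). Third, a partition of the
ends of one of the resulting factors would give a non-empty finite subforest of
its Bass--Serre tree with all valences at least two, which is impossible
(Proposition~\ref{p:global}). Only the basic facts about graphs of groups and
Stallings graphs recalled in Sections~\ref{s:gog} and~\ref{s:labeled} are
assumed.

Most of the ingredients have earlier sources. The shortening move is
Whitehead's \cite{Wh}, extended to subgroups by Gersten \cite{Ge}, and we
measure it by the capacities and degrees of Roig--Ventura--Weil \cite{RVW}. The
cutting move combines the four simplifications of \cite{DF}. Finding a
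simplification at a leaf of a finite forest is an idea of \cite{DF}, where a
similar argument is credited to Bestvina and Feighn. Our third step is an
elementary form of a Mayer--Vietoris argument, in the spirit of Swarup's
homological proof \cite{Sw}. Closest to the second step is the work of
Cashen--Macura \cite{CM} and Cashen \cite{Ca} on cyclic subgroups. They relate
Whitehead graphs to ends through the lines that cross a vertex of the Cayley
tree, and pruning to an extreme vertex appears in \cite{CM}. What we add is
Lemma~\ref{l:local}, whose proof treats subgroups of all ranks by a single
inequality and needs only a \emph{locally} minimal basis. With it,
Sections~\ref{s:colorings} and~\ref{s:terminal} below do the work of
Sections~3--9 of \cite{DF} and of Gersten's theorem.

A reader who only wants to run the algorithm needs just
Section~\ref{s:algorithm} and the appendix.

\section{The algorithm}\label{s:algorithm}

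\subsection{Graphs of groups}\label{s:gog}

The facts in this subsection can be found in \cite{Se,SW}. Throughout, $\G$ is
a finite connected graph of finite rank free groups. The reverse of an oriented
edge $e$ is $\bar e$, and $E(v)$ is the set of oriented edges starting at the
vertex $v$; a loop contributes two. The groups $G_v$ and $G_e=G_{\bar e}$ come
with bases, and the monomorphisms $\varphi_e\colon G_e\to G_v$, $e\in E(v)$,
are given by words. Put $H_e=\varphi_e(G_e)$.

To \emph{realize} $\G$, choose finite connected graphs $X_v$ and
$X_e=X_{\bar e}$ with fundamental groups $G_v$ and $G_e$, and cellular maps
$X_e\to X_v$ inducing the $\varphi_e$ up to conjugation. Use these maps to
attach one cylinder $X_e\times[0,1]$ for each unoriented edge. Whatever the
choices, the resulting $2$--complex has fundamental group $G=\pi_1(\G)$.
Conversely, a connected complex assembled in this way from $\pi_1$--injective
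maps realizes a finite graph of finite rank free groups.

Regard the $G_v$ as subgroups of $G$. The vertices of the \emph{Bass--Serre
tree} are the pairs $(v,gG_v)$ with $g\in G$. The edges leaving $(v,gG_v)$ are
the pairs $(e,Z)$, where $e\in E(v)$ and $Z\subset gG_v$ is a left coset of
$H_e$. There are elements $t_e\in G$ such that the reverse of $(e,Z)$ is
$(\bar e,Zt_e)$.

Suppose that $d$ unoriented edges have trivial group, and that deleting them
leaves components $\G_1,\dots,\G_k$. Then
\begin{equation}\label{e:product}
\pi_1(\G)=F_{d-k+1}*\pi_1(\G_1)*\dots*\pi_1(\G_k).
\end{equation}

\subsection{Labeled graphs}\label{s:labeled}

Fix a vertex $v$. Let $A$ be the set of \emph{letters}, that is, the basis
elements of $G_v$ and their inverses. Let $R$ be the rose whose oriented edges
are the letters. Its universal cover is the Cayley tree, which has vertex set
$G_v$ and an edge labeled $a$ from $x$ to $xa$ for each $x\in G_v$ and $a\in A$.
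A \emph{labeled graph} is a finite graph with a map to $R$ taking edges to
edges. If connected, it \emph{represents} the conjugacy class of the image of
its fundamental group.

For $e\in E(v)$ with $H_e\ne1$, let $L_e$ be the minimal $H_e$--invariant
subtree of the Cayley tree. All its vertices have valence at least two. The
\emph{Stallings graph} $\Sigma_e=H_e\backslash L_e$ is finite and immerses in
$R$. It is computed from any labeled graph representing the class of $H_e$ by
folding edges and pruning leaves \cite{St}, so it has no more edges than any
such graph. If $H_e=1$, let $\Sigma_e$ be empty. Put
$\Sigma_v=\bigsqcup_{e\in E(v)}\Sigma_e$, and let $|\Sigma_v|$ be its number of
unoriented edges.

\begin{definition}
A vertex of $\Sigma_v$ \emph{uses} the letter $a$ if an edge labeled $a$ leaves
it. The \emph{degree} $\deg(a)$ is the number of vertices that use $a$. The
\emph{capacity} $\capa(P)$ of a set $P\subset A$ is the number of vertices that
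use both a letter in $P$ and a letter outside $P$. We call $P$ \emph{proper} if
$\emptyset\ne P\ne A$.
\end{definition}

Since $\Sigma_v$ immerses in $R$, exactly $\deg(a)$ edges lie over the petal
$a$. In particular $\deg(a)=\deg(a^{-1})$.

\subsection{Expanding}

Both moves begin with the same construction. Let $P\subset A$ be proper.
Replace the vertex of $R$ by a \emph{new edge} $n$ with distinct endpoints $p$
and $q$, so that the letters in $P$ start at $p$ and the others start at $q$.
Call the result $R^P$. Do the same at each vertex of $\Sigma_v$ counted by
$\capa(P)$, obtaining $\Sigma_v^P=\bigsqcup\Sigma_e^P$. There is an induced
immersion
\[
\Sigma_v^P\longrightarrow R^P
\]
with exactly $\capa(P)$ edges over $n$. Collapsing the new edges is a homotopy
equivalence on both sides and recovers $\Sigma_v\to R$.

\subsection{Contracting}

Suppose that $a\in P$, $a^{-1}\notin P$ and $\capa(P)<\deg(a)$. The edge $a$ of
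$R^P$ runs from $p$ to $q$, so the edges over it are disjoint arcs. Collapse
$a$ and these arcs. This is a homotopy equivalence on both sides. It turns
$R^P$ into a rose, whose petals we take as the new basis of $G_v$, and it turns
$\Sigma_v^P$ into a labeled graph with
\[
|\Sigma_v|+\capa(P)-\deg(a)<|\Sigma_v|
\]
edges. We call this change of basis \emph{contracting}. It decreases
$|\Sigma_v|$ and changes nothing at the other vertices.

\subsection{Cutting}

Suppose that $P$ is proper and $\capa(P)\le1$. Realize $\G$ with $X_v=R^P$. For
every $e\in E(v)$ such that $\Sigma_e^P$ has no new edge, choose the attaching
map $X_e\to R^P$ to factor through $\Sigma_e^P$, or to be constant if $H_e=1$.
These maps miss the interior $\mathring n$ of $n$.
\begin{itemize}
\item If $\capa(P)=0$, every attaching map misses $\mathring n$. Regard $n$ as
a cylinder over a point, that is, as an edge with trivial group.
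\item If $\capa(P)=1$, there is one remaining $e\in E(v)$, and $\Sigma_e^P$ has
one new edge $c$. Take $X_e=\Sigma_e^P$, attached to $R^P$ by its immersion.
(If $e$ is a loop, the other end $\bar e$ is attached as above and misses
$\mathring n$.) The boundary of the square $c\times[0,1]$ crosses $n$ once, and
no other $2$--cell meets $\mathring n$. Remove the interiors of $n$ and of this
square. The complex deformation retracts onto what remains, in which $X_e$ has
been replaced by the components of $X_e\setminus\mathring c$.
\end{itemize}
In both cases, take the components of $R^P\setminus\mathring n$ as vertex
spaces in place of $X_v$. The restricted attaching maps are $\pi_1$--injective,
because inclusions of subgraphs are. We therefore have a new finite graph of
finite rank free groups with the same fundamental group. It is obtained by
\emph{cutting}.

If $G_v$ has rank $r$, then $R^P\setminus\mathring n$ is either connected of
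rank $r-1$, or consists of two roses whose ranks are positive and sum to $r$.
So cutting decreases $\sum_v(\rank G_v)^2$.

\subsection{The algorithm}

\begin{description}
\item[Step 1] Compute $\Sigma_v$ for every vertex $v$ of $\G$.
\item[Step 2] Examine the finitely many pairs $(v,P)$. If one of them permits
contracting or cutting, make that move and go to Step 1. Otherwise output $\G$.
\end{description}

\begin{definition}
$\G$ is \emph{terminal} if no move is available, that is, if at every vertex
\begin{itemize}
\item[(T1)] $\capa(P)\ge\deg(a)$ whenever $a\in P$ and $a^{-1}\notin P$; and
\item[(T2)] $\capa(P)\ge2$ for every proper $P$.
\end{itemize}
\end{definition}

The following precise form of Theorem~\ref{t:main} is proved in
Section~\ref{s:final}.

\begin{theorem}\label{t:precise}
The algorithm stops on every input $\G$. The decomposition \eqref{e:product} of
its output, with trivial factors omitted, is the Grushko decomposition of
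$\pi_1(\G)$.
\end{theorem}

\subsection{Relative version}\label{s:relative}

A group is \emph{freely indecomposable rel} a subgroup $H$ if it has no
decomposition $G'*G''$ with $H\subset G'$ and $G''\ne1$.

\begin{theorem}[compare {\cite[Theorem 2.10]{DF}}]\label{t:relative}
Given $\G$ and a finitely generated subgroup $H$ of a vertex group, one can
compute a decomposition $\pi_1(\G)=G_H*F_m*G_1*\dots*G_k$ in which $G_H$
contains $H$ and is freely indecomposable rel $H$, and each $G_i$ is freely
indecomposable and not free.
\end{theorem}

This too is proved in Section~\ref{s:final}, by running the same algorithm with
one extra edge.

\section{Colorings}\label{s:colorings}

We recall the classical description of ends by almost invariant sets; see
\cite{SW}. A coloring of the elements of a group $G$ in red and blue is
\emph{almost invariant} if, for each $s\in G$, the elements $g$ and $gs$ have
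the same color for all but finitely many $g$. It suffices to check this for $s$
in a generating set. A subset of $G$ is \emph{almost red} if it has finitely
many blue elements, \emph{almost blue} if it has finitely many red elements,
and \emph{mixed} if it is neither. An infinite set has exactly one of these
three \emph{types}. Right multiplication by a fixed element changes only
finitely many colors, so
\begin{equation}\label{e:type}
\text{$Z$ and $ZS$ have the same type if $Z$ is infinite and
$S\ne\emptyset$ is finite.}
\end{equation}
An infinite finitely generated group is \emph{one-ended} if no almost invariant
coloring makes it mixed.

\begin{lemma}\label{l:ends}
A one-ended group $G$ is freely indecomposable and not free.
\end{lemma}

\begin{proof}
Suppose that $G=G'*G''$ with both factors non-trivial. Color $g$ red if its
normal form begins in $G'$, and blue otherwise. For $s\in G'\cup G''$, the
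colors of $g$ and $gs$ agree unless $g=1$ or $gs=1$. So the coloring is almost
invariant, and $G$ is mixed, a contradiction. If $G$ were free, it would now be
infinite cyclic, and coloring by sign would give the same contradiction.
\end{proof}

\section{Terminal graphs of groups}\label{s:terminal}

\emph{Throughout this section, $\G$ is terminal and all its vertex and edge
groups are non-trivial, hence infinite.}

\begin{lemma}\label{l:local}
Suppose that an almost invariant coloring of $G_v$ makes $G_v$ mixed. Then
there are at least two pairs $(e,gH_e)$, with $e\in E(v)$ and $g\in G_v$, such
that $gH_e$ is mixed.
\end{lemma}

\begin{proof}
Call the subtree $gL_e$ of the Cayley tree the \emph{sheet} of the pair
$(e,gH_e)$. Sheets of different pairs are counted separately, even if they are
equal as subtrees. Since $\Sigma_e$ is finite, the vertex set of $gL_e$ is
$gH_eS$ for a finite set $S$. By \eqref{e:type}, it is enough to find two
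sheets whose vertex sets are mixed.

For any $x\in G_v$, the rule $(e,gH_e)\mapsto H_eg^{-1}x\in\Sigma_e$ is a
bijection from the sheets through $x$ to the vertices of $\Sigma_v$. A sheet
contains the edge from $x$ to $xb$ exactly when the corresponding vertex uses
$b$. Thus degrees and capacities can be found by counting the sheets through
$x$ according to the letters they use at $x$.

Assume that at most one sheet is mixed. Choose a root vertex $o$ for the Cayley
tree, on the mixed sheet if there is one. The \emph{cone} $C(x)$ is the
infinite set of vertices $z$ with $x\in[o,z]$. The cone $C(o)=G_v$ is mixed. A
mixed cone contains adjacent vertices of different colors. There are finitely
many such pairs of vertices, and each lies in finitely many cones. So we may
choose $x$ as far from $o$ as possible with $C(x)$ mixed.

Consider the letters $b$ that point away from $o$ at $x$. None of their cones
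$C(xb)$ is mixed. Let $P$ be the set of those $b$ with $C(xb)$ almost red, and
$Q$ the set of those with $C(xb)$ almost blue. Since $C(x)$ is mixed, $P$ and
$Q$ are both non-empty, hence proper. A sheet has no leaves, so if it uses such
a letter $b$ at $x$ then it contains a ray in $C(xb)$. Therefore
\begin{quote}
\emph{a sheet that uses letters of both $P$ and $Q$ at $x$ is mixed.}
\end{quote}

If $x=o$, then $A=P\sqcup Q$ and so $\capa(P)\le1$, contradicting (T2).

Otherwise $A=P\sqcup Q\sqcup\{a\}$, where $a$ is the letter pointing toward $o$.
We claim that
\begin{equation}\label{e:count}
\capa(P)+\capa(Q)\le\deg(a)+1.
\end{equation}
A sheet through $x$ that is not mixed avoids $P$ or avoids $Q$. It contributes
at most $1$ to the left side, and contributes nothing unless it uses $a$. If
the mixed sheet passes through $x$, then it contains $[o,x]$ and so uses $a$.
It contributes at most $2$ to the left side and $1$ to $\deg(a)$. This proves
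\eqref{e:count}.

Interchanging the colors if necessary, we may assume that $a^{-1}\in Q$. Since
$a\notin Q$, (T1) gives $\capa(Q)\ge\deg(a^{-1})=\deg(a)$. By \eqref{e:count},
$\capa(P)\le1$, again contradicting (T2).
\end{proof}

\begin{proposition}\label{p:global}
The group $G=\pi_1(\G)$ is one-ended.
\end{proposition}

\begin{proof}
Fix an almost invariant coloring of $G$. Give each vertex and each oriented
edge of the Bass--Serre tree $T$ the type of its coset. By \eqref{e:type}, an
edge and its reverse have the same type. The coset of an edge lies in the coset
of its initial vertex, so both endpoints of a mixed edge are mixed. Thus the
mixed vertices and edges form a subforest $M$ of $T$.

If a coset of $G_v$ contains both colors, then it contains elements $g$ and
$gb$ of different colors with $b$ a letter of $G_v$. By almost invariance, only
finitely many cosets of vertex groups contain both colors. In particular $M$ is
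finite.

Let $(v,gG_v)$ be a vertex of $M$. Giving $h\in G_v$ the color of $gh$ defines
an almost invariant coloring of $G_v$, and Lemma~\ref{l:local} shows that this
vertex has valence at least two in $M$. A finite forest with all valences at
least two is empty.

So each vertex of $T$ is almost red or almost blue, and the edges leaving it,
being infinite subsets, have the same type. Since $T$ is connected, all
vertices have one type, say almost red. The cosets of a single $G_v$ cover $G$.
Each has finitely many blue elements, and only those finitely many cosets that
contain both colors have any. Hence $G$ is almost red.
\end{proof}

\section{Proof of the Main Theorem}\label{s:final}

\begin{proof}[Proof of Theorem~\ref{t:precise}]
Each move is effective (see the appendix), preserves the fundamental group, and
decreases the pair
\[
\Bigl(\ \sum_v(\rank G_v)^2,\ \ \sum_v|\Sigma_v|\ \Bigr)
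\]
in the lexicographic order. So the algorithm stops, and its output is terminal.
Edges with trivial group contribute nothing to the $\Sigma_v$, so each $\G_i$
in \eqref{e:product} is also terminal. If $\G_i$ has a trivial vertex group,
then it consists of that vertex alone and $\pi_1(\G_i)=1$. Otherwise
$\pi_1(\G_i)$ is freely indecomposable and not free, by
Proposition~\ref{p:global} and Lemma~\ref{l:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:relative}]
If $H=1$, take $G_H=1$ and apply Theorem~\ref{t:precise}. Otherwise add a loop
$f$ at the given vertex, with $G_f=H$ and with $\varphi_f=\varphi_{\bar f}$ the
inclusion. Run the algorithm, always attaching the two ends of $f$ by the same
map. This is possible because $\Sigma_f$ and $\Sigma_{\bar f}$ contribute
equally to every capacity, so in a cut neither has a new edge. In particular,
no move collapses a square of the cylinder of $f$. Deleting $f$ at any stage
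therefore leaves a graph of groups for $\pi_1(\G)$ in which $H_f$ is conjugate
to $H$.

Delete $f$ from the output, form \eqref{e:product}, and conjugate so that
$H_f=H$. Let $G_H$ be the factor whose component carried $f$. By
Proposition~\ref{p:global}, the other non-trivial factors $\pi_1(\G_i)$ are
one-ended, and so is $\langle G_H,t\mid [t,H]=1\rangle$. If $G_H=G'*G''$ with
$H\subset G'$, then this last group is
$\langle G',t\mid[t,H]=1\rangle*G''$. Hence $G''=1$ by Lemma~\ref{l:ends}.
\end{proof}

\begin{remark}
The proof also justifies the stopping rule of the original algorithm
\cite[Theorem 2.8]{DF}. That algorithm uses bases minimizing $|\Sigma_v|$, and
these satisfy (T1). Suppose that $P$ is proper and $\capa(P)\le1$. If
$P\ne P^{-1}$, then (T1) gives a letter of degree at most one. If $P=P^{-1}$,
then the basis has a partition whose two parts meet at no more than one vertex
of $\Sigma_v$. Either way there is a visible simplification in the sense of
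\cite[Definition 2.5]{DF}, unless $G_v$ is infinite cyclic and $\Sigma_v$ is
empty. Such a $G_v$ belongs to the free part. So, apart from these vertices,
the original algorithm also stops at a terminal graph of groups.
\end{remark}

A cut rewrites the words at the far end of an edge and may lengthen them, and
we claim no bound on the running time. For cyclic edge groups, a polynomial
time algorithm is given in \cite{SK}.

\begin{question}
Can the Grushko decomposition be computed in polynomial time for edge groups of
arbitrary finite rank, if words may be stored in compressed form?
\end{question}

\appendix
\section{Bookkeeping}

For $H_e\ne1$, folding the words that define $\varphi_e$ and pruning gives
$\Sigma_e$, an explicit isomorphism $G_e\to\pi_1(\Sigma_e)$, and the element of
$G_v$ that conjugates $H_e$ to the image of $\pi_1(\Sigma_e)$. An isomorphism
between free groups can be inverted by listing words until a preimage of each
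basis element appears. This allows us to write down the attaching maps used in
a cut. After either move, choosing base points and maximal trees in the vertex
and edge spaces converts the maps back into words.

Fundamental groups before and after a move are identified by changes of basis,
conjugations of the $\varphi_e$, changes of base points and maximal trees, and
the inclusion of a subcomplex. All of these are explicit. Composing them
expresses generators of each factor in \eqref{e:product} as words in the
original generators.

\begin{example}
Let $G=\langle a,b,c,d\mid a^2=c^3,\ (ab)^2=d^3\rangle$, an amalgam of
$G_v=\langle a,b\rangle$ and $G_w=\langle c,d\rangle$ over a free group of rank
two. The four vertices of $\Sigma_v$ use the sets
\[
\{a,a^{-1},b^{-1}\},\qquad\{a,a^{-1},b\},\qquad\{a,b^{-1}\},\qquad\{a^{-1},b\}.
\]
For $P=\{a,b^{-1}\}$ we have $\capa(P)=2<3=\deg(a)$. Contracting gives the
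basis $\{a,u\}$ with $u=ab$, and $\Sigma_v$ becomes a wedge of two circles
reading $a^2$ and $u^2$. Now $\{a,a^{-1}\}$ has capacity one, and cutting
divides both $v$ and the edge in two. After this, $\Sigma_w$ consists of two
disjoint circles, and $\{c,c^{-1}\}$ has capacity zero. A second cut gives a
terminal graph of groups, and
\[
G=\langle a,c\mid a^2=c^3\rangle*\langle u,d\mid u^2=d^3\rangle .
\]
\end{example}

\end{document}
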